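\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\bfA}{\boldsymbol{A}}
\newcommand{\bfC}{\boldsymbol{C}}
\newcommand{\bfG}{\boldsymbol{G}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\bfg}{\boldsymbol{g}}
\newcommand{\bfomega}{\boldsymbol{\omega}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\vd}[2]{\frac{\delta #1}{\delta #2}}
\newcommand{\kt}{\delta_{\mathrm{KT}}}

\title{Auxiliary fields for eleven-dimensional supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract} --- \emph{We give an off-shell formulation of eleven-dimensional supergravity. The fields live on the product of space-time with a two-sphere, and the action is the Cremmer--Julia--Scherk action plus two Cauchy--Riemann terms. All the added modes are auxiliary or pure gauge. We prove that this action is invariant under a representation of the gauge algebra of superspace, so that the 32 local supersymmetries close without the field equations. The transformation laws are exact in the supergravity fields and are formal power series in one of the auxiliary fields.}\\

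The gauge transformations of eleven-dimensional supergravity, found by Cremmer, Julia and Scherk (CJS) in 1978 \cite{CJS}, close only on shell: the commutator of two supersymmetries acting on the gravitino contains a multiple of its field equation. The \emph{off-shell problem} asks for an equivalent action, with additional auxiliary fields, whose gauge transformations close identically. We solve it here for all 32 supersymmetries of the nonlinear theory, with infinitely many auxiliary fields and to all orders in these fields.

For minimal supergravity in four dimensions the problem was solved in the same year \cite{SW,FvN}. For maximal supersymmetry, counting arguments indicate that finitely many auxiliary fields cannot suffice \cite{SR,RT}; recent bounds for rigid theories are in \cite{HG}. Harmonic superspace avoids the counting for eight supercharges by letting the fields depend on a two-sphere \cite{GIKOS}, but it has not been extended to eleven dimensions. There the superspace constraints imply the field equations \cite{CF,BH,Howe}, and relaxing them \cite{CGNN} does not provide an action. Two results come closest to a solution. Becker, Butter, Linch and Sengupta \cite{BBLS} give auxiliary fields which close 4 of the 32 supersymmetries of the linearized theory, with the structure group reduced to $SL(2,\C)\times G_2$. Cederwall \cite{Ced} gives an interacting pure spinor action, in which what is manifest is the rigid supersymmetry of a fixed background. To our knowledge no action was known for which the whole \emph{local} algebra closes off shell.

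Our action is explicit. Let $S[\phi]$ be the CJS action and let $\varphi=(\phi,\sigma)$, where $\sigma$ is a finite set of St\"uckelberg fields. Let $\varphi$ depend on a point $z$ of the Riemann sphere, and add a field $\varpi$ with values in $\mathcal{O}(-2)$ and two fields $\chi,\rho$ with values in $\mathcal{O}(-1)$, each with finitely many components. Then
\begin{equation}\label{action}
 \mathcal{S}=\frac1\pi\int_\C d^2z\left(\int d^{11}x\left(\varpi\,\frac{\partial\varphi}{\partial\bar z}+\rho\,\frac{\partial\chi}{\partial\bar z}\right)+\frac{S[\phi]}{(1+|z|^2)^2}\right).
\end{equation}
Everything but the mean value of $\varphi$ is auxiliary, and its elimination gives back $S$ (Proposition \ref{prop-aux}). Our main result, Theorem \ref{main}, says that \emph{the Lie algebra of superdiffeomorphisms, local Lorentz transformations and 3-form gauge transformations of $\R^{11|32}$ acts on these fields off shell and preserves $\mathcal{S}$}. On the supergravity fields this action reduces to the CJS transformations. No background metric is chosen.

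The proof takes place in the cotangent bundle of the space of unconstrained superfields, where the gauge algebra acts with no condition. The zero section is an invariant Lagrangian submanifold. We construct a second one, which meets the first along the solutions of the CJS equations. The obstructions to this construction vanish because the superfields are unconstrained. We then attach the two submanifolds to the two poles of the sphere.

Several tools are borrowed. The passage from the BRST differential to superspace uses the horizontality conditions of \cite{BB,Brandt}; related constructions are in \cite{GM} and, on shell in eleven dimensions, in \cite[App.~C]{Sethi}. Our equation with sources is Voronov's equation for thick morphisms \cite{Vor}. H\'elein \cite{Hel} uses a Lagrange multiplier to fix the dependence of a field on a compact fiber and removes it by integrating over that fiber, and we use this argument in Section \ref{sec-action}. Gluing two charts of the sphere by a canonical transformation is a twistor technique \cite{HKLR}. Actions with one extra coordinate and a Lagrangian boundary condition appear in \cite{KLS}.

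The result has two limitations. The transformation laws are formal power series in $\rho$, a field which vanishes on every solution. Each coefficient is local, but we do not prove that the series converge. Also the coefficients are obtained by a recursion and not in closed form. It would be interesting to know whether the series can be made to stop.

\section{Preliminaries on supergravity and superspace}

\subsection{Local functionals}
Space-time is $\mathcal{M}=\R^{11}$ and fields take values in a Grassmann algebra. The parity of an object is the sum of its fermion number, ghost number and form degree, and $[\cdot,\cdot]$ is the graded commutator. Complex conjugation does not reverse products, so that all formulas have real coefficients.

A \emph{local function} is a polynomial in the fields, their derivatives and the inverses of the determinants which are assumed to be nonzero. It has no explicit dependence on $x$. A \emph{local functional} $\int a$ is a local function modulo total derivatives. An identity between local functionals remains true when local functions are substituted for the fields. Momenta and sources are written on the left:
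\[
 \delta G=\int\Big(\vd{G}{\varphi}\,\delta\varphi+\delta p\,\vd{G}{p}\Big).
\]
The Hamiltonian vector field of an even functional $G$ is $\delta\varphi=\delta G/\delta p$, $\delta p=-\delta G/\delta\varphi$. In particular the shift of $p$ by the variational derivative of a functional of $\varphi$ is a canonical transformation.

For a vector field $\Xi=\Xi^M\partial_M$ in coordinates $Z^M$ we set $\iota_\Xi:=\Xi^M\partial/\partial(dZ^M)$ and $\mathcal{L}_\Xi:=[\iota_\Xi,d]$. If $\Xi$ is odd, $e^{\iota_\Xi}$ is the substitution $dZ\mapsto dZ+\Xi$. If moreover $s$ is an odd derivation which acts on the fields and anticommutes with $d$, then
\begin{equation}\label{conj}
 e^{-\iota_\Xi}(s+d)\,e^{\iota_\Xi}=s+d-\mathcal{L}_\Xi+\iota_K,\qquad K^M:=s\Xi^M-\Xi^N\partial_N\Xi^M,
\end{equation}
since both sides are derivations which agree on functions and on $dZ^M$.

\subsection{The component theory}
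The fields $\phi=(e^a,\psi^\alpha,A)$ are a coframe, a Majorana spinor valued 1-form and a 3-form. We write $S':=\delta S/\delta\phi$. The ghosts are $\xi$ for diffeomorphisms, $\lambda$ for Lorentz transformations, $\epsilon$ for supersymmetry, and $j$-forms $B_j$ of ghost number $3-j$, for $j=0,1,2$. We set
\[
 c:=(\xi,\lambda),\qquad \bfA:=A+B_2+B_1+B_0,\qquad K^\mu:=\bar\epsilon\gamma^\mu\epsilon .
\]
We give a \emph{dimension} to derivatives and to the components of the fields:
\[
 [\partial_\mu]=1,\quad [e]=[A]=[\lambda]=0,\quad [\psi]=\tfrac12,\quad [\epsilon]=-\tfrac12,\quad [\xi]=-1,\quad [B_j]=j-3 .
\]
The dimension of a functional is that of its density, so $[S]=2$. The antifield or the source of a variable of dimension $a$ has dimension $2-a$.

With a suitable normalization of $\psi$, $\epsilon$ and $A$, the gauge transformations and their commutators are encoded in the odd derivation $s_1$ given by
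\begin{equation}\label{s1}
\begin{aligned}
 s_1e^a&=\mathcal{L}_\xi e^a-\lambda^a{}_be^b+2\bar\epsilon\gamma^a\psi,\\
 s_1\psi&=\mathcal{L}_\xi\psi-\lambda\psi-(d+\omega+U)\epsilon,\\
 s_1\epsilon&=\mathcal{L}_\xi\epsilon-\lambda\epsilon-K^\mu\psi_\mu,\\
 s_1\xi^\mu&=\xi^\nu\partial_\nu\xi^\mu+K^\mu,\\
 s_1\lambda&=\mathcal{L}_\xi\lambda-\lambda^2-K^\mu\omega_\mu+\bar\epsilon\,U'\epsilon,\\
 (s_1+d-\mathcal{L}_\xi+\iota_K)\bfA&=\bfG:=dA+e^ae^b(2\bar\epsilon\gamma_{ab}\psi+\bar\epsilon\gamma_{ab}\epsilon).
\end{aligned}
\end{equation}
Here $\omega$ is the supercovariant spin connection, which is the Levi-Civita connection plus a term bilinear in $\psi$. The tensors $U$ and $U'$ are linear in $dA-e^ae^b\bar\psi\gamma_{ab}\psi$. We use the following facts from \cite{CJS}, see also \cite[Ch.~10]{FVP}.
\begin{enumerate}
 \item[(F1)] $s_1S=0$, and the supersymmetry variation of $\omega$ contains no derivative of $\epsilon$.
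 \item[(F2)] $s_1^2e=s_1^2A=0$ and $s_1^2\psi=\mathsf{M}\,\delta S/\delta\psi$, where $\mathsf{M}$ is quadratic in $\epsilon$. By dimension and covariance $\mathsf{M}$ is a matrix which depends only on $e$ and $\epsilon$.
\end{enumerate}

Let $\mathfrak{k}$ be the Lie algebra of pairs $v=(v^\mu,\ell)$ made of a vector field and a local Lorentz parameter on $\mathcal{M}$, and let $L_v$ be its natural action. Let $i_v$ be the odd derivation with $i_vc=v$, and let $i_0$ be the odd derivation with $i_0B_0=1$. Both commute with $\partial_\mu$ and kill the other fields. We see from (\ref{s1}) that
\begin{equation}\label{cartan}
 [s_1,i_v]=L_v,\qquad [s_1,L_v]=0,\qquad [s_1,i_0]=0 .
\end{equation}

\subsection{The master action}
We denote by $\Psi$ the set of all fields, ghosts and antifields, by $\mathcal{A}$ the algebra of local functions of $\Psi$ and by $(\cdot,\cdot)$ the antibracket. Let $\mathbb{S}_1$ be the sum of $S$ and of the functional, linear in the antifields, which generates $s_1$. A master action for the CJS theory is computed in \cite{Mich}. We need only its shape, which we derive by the usual recursion \cite{Hen,HT}. This uses the acyclicity of the Koszul--Tate differential $\kt$ on local functions of positive antifield number. (At fixed dimension, filtering by the polynomial degree reduces this property to the case of the free Einstein, Rarita--Schwinger and 3-form equations.)

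\begin{lemm}\label{lemma-bv}
There is a $\mathfrak{k}$-invariant functional $T$ of dimension 2 such that $\mathbb{S}:=\mathbb{S}_1+T$ satisfies $(\mathbb{S},\mathbb{S})=0$. It is a sum of terms $\psi^*\psi^*\epsilon^2$, $\psi^*\lambda^*\epsilon^3$ and $\lambda^*\lambda^*\epsilon^4$, without derivatives, whose coefficients depend only on $e$.
\end{lemm}
\emph{Proof} --- By (\ref{cartan}), $s_1^2$ commutes with $i_v$, so we may compute it at $c=0$. Applying $s_1$ to $K^\mu e_\mu^a=\bar\epsilon\gamma^a\epsilon$ gives $s_1K=0$ at $c=0$, hence $s_1^2\xi=0$. By (\ref{conj}) it follows that $s_1^2\bfA=(s_1+d-\mathcal{L}_\xi+\iota_K)\bfG$. This contains no $B_j$ and contains $A$ only through $dA$. Therefore, for any invariant $T$ of the stated shape, the error $(\mathbb{S}_1+T,\mathbb{S}_1+T)$ contains no ghost other than $\epsilon$, and it is invariant under $\mathfrak{k}$ and under constant shifts of $A$.

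The components of $\delta S/\delta\psi$ are algebraically independent, so $s_1^2S=0$ forces $\mathsf{M}$ to be symmetric. A multiple of $\int\psi^*\mathsf{M}\psi^*$ thus removes the error in antifield number one. Suppose that the error starts with a term $R_m$ of antifield number $m\geq2$. The Jacobi identity gives $\kt R_m=0$. Hence $\delta R_m/\delta\epsilon$ is $\kt$-closed, and so it is exact. As $R_m$ is homogeneous of degree $m+1$ in $\epsilon$, we get $R_m=-\kt T_{m+1}$, where $T_{m+1}$ has dimension 2, antifield number $m+1$, and no ghost other than $\epsilon$.

Attach to each antifield in $T_{m+1}$ as many factors $\epsilon$ as its antifield number. The resulting dimension is $1$ for $\psi^*$ and $\lambda^*$, is $\frac32$ for $e^*$, $A^*$ and $\epsilon^*$, is $2$ for $\xi^*$ and $B_2^*$, and exceeds $2$ for $B_1^*$ and $B_0^*$. So $T_3$ is of type $\psi^*\lambda^*\epsilon^3$, $T_4$ is of type $\lambda^*\lambda^*\epsilon^4$, and the later terms vanish. On these two types $\kt$ is injective, as one sees by varying $\lambda^*$. Hence $T_{m+1}$ inherits from $R_m$ the invariance under linear changes of coordinates, constant Lorentz transformations and constant shifts of $A$. Having no derivatives, it is independent of $A$ and $\mathfrak{k}$-invariant.\hfill$\square$\\

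The differential $s:=(\mathbb{S},\cdot)$ satisfies $s^2=0$ and (\ref{cartan}). On fields and ghosts it differs from $s_1$ only in $s\psi$ and $s\lambda$, by terms with at least two undifferentiated factors $\epsilon$.

\subsection{Unconstrained superfields}
Let $Z^M=(x^\mu,\theta^\alpha)$ be the coordinates on $\R^{11|32}$. Let $\mathcal{X}$ be the space of triples $\Phi=(E,\Omega,C)$, where $E=(E^a,E^\alpha)$ is a coframe on $\R^{11|32}$, $\Omega$ is a Lorentz connection and $C$ is a 3-form. We impose \emph{no constraint}, except that the blocks $E_\mu^a$ and $E_\beta^\alpha$ be invertible at $\theta=0$. By expanding in $\theta$ and $dZ$ we view $\Phi$ as a finite set of fields on $\mathcal{M}$. We write $\Phi=(\phi,\Phi_+)$, where $\phi$ is the pull-back of $(E^a,E^\alpha,C)$ to $\mathcal{M}=\{\theta=0\}$ and $\Phi_+$ stands for the other components.

The gauge algebra $\G$ consists of the triples $\zeta$ made of a vector field, a Lorentz parameter and a 2-form on $\R^{11|32}$. Its action $\delta_\zeta$ on $\mathcal{X}$ satisfies $[\delta_{\zeta_1},\delta_{\zeta_2}]=\delta_{[\zeta_1,\zeta_2]}$, where the bracket does not depend on the fields. Closed 2-forms act trivially. With ghosts $\Xi,\Lambda,C_2,C_1,C_0$ and $\bfC:=C+C_2+C_1+C_0$, this action is given by the differential
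\begin{equation}\label{Q}
\begin{gathered}
 Q\Xi^M=\Xi^N\partial_N\Xi^M,\qquad Q\Lambda=\mathcal{L}_\Xi\Lambda-\Lambda^2,\qquad QE=\mathcal{L}_\Xi E-\Lambda E,\\
 Q\Omega=\mathcal{L}_\Xi\Omega-d\Lambda-[\Omega,\Lambda],\qquad Q\bfC=\mathcal{L}_\Xi\bfC-d(C_2+C_1+C_0),
\end{gathered}
\end{equation}
and $Q^2=0$ identically. We denote by $u=(u^I)$ all the components of $\Phi$ and of its ghosts. Their dimensions are fixed by $[dx]=-1$, $[\theta]=[d\theta]=-\frac12$ and
\[
 [E^a]=-1,\qquad [E^\alpha]=-\tfrac12,\qquad [\bfC]=-3,\qquad [\Omega]=[\Lambda]=[\Xi^M\partial_M]=0 .
\]
An element $v\in\mathfrak{k}$ lifts to the vector field $\hat v:=v^\mu\partial_\mu+(\ell\theta)^\alpha\partial_\alpha$. We define $i_v$ and $i_0$ on the variables $u$ by $i_v\Xi=\hat v$, $i_v\Lambda=\ell$, $i_0C_0=1$, the other values being zero, and we set $L_v:=[Q,i_v]$.

The \emph{lowest components} $\zeta_0$ of $\zeta\in\G$ are the values at $\theta=0$ of the vector field and of the Lorentz parameter, together with the pull-back of the 2-form to $\mathcal{M}$. They carry the same indices as $(\xi,\epsilon,\lambda,B_2)$. We set $\G_+:=\{\zeta;\ \zeta_0=0\}$.

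\subsection{Wess--Zumino coordinates}
The algebra $\G_+$ integrates to the group $\mathcal{G}_+$ of triples $(\tau,g,\beta)$, where $\tau$ is a diffeomorphism of $\R^{11|32}$ equal to the identity on $\mathcal{M}$, $g$ is a Lorentz transformation equal to $1$ on $\mathcal{M}$, and $\beta$ is a 2-form whose pull-back to $\mathcal{M}$ is zero. Such a triple adds $d\beta$ to $C$ and then applies $g$ and $\tau^*$. It does not change $\phi$. Since $\theta$ is nilpotent, $\tau^*$ is a finite Taylor expansion. So the action is local, and for $\bfg\in\mathcal{G}_+$ the map $\mathrm{Ad}_{\bfg}$ is an invertible differential operator on $\G$ which preserves $\G_+$.

Set $\vartheta:=\theta^\alpha\partial_\alpha$. Let $\Sigma\subset\mathcal{G}_+$ be defined by $\iota_\vartheta\beta=0$, and let $\mathcal{Y}\subset\mathcal{X}$ be defined by the normal gauge conditions \cite{McA}
\[
 \iota_\vartheta E^a=0,\qquad \iota_\vartheta E^\alpha=\theta^\alpha,\qquad \iota_\vartheta\Omega=0,\qquad \iota_\vartheta C=0 .
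\]

\begin{lemm}\label{lemma-wz}
Every $\Phi\in\mathcal{X}$ is uniquely of the form $\sigma\cdot y$ with $\sigma\in\Sigma$ and $y\in\mathcal{Y}$. The components of $\sigma$ and $y$ are local functions of $\Phi$, and $y$ is $\mathcal{G}_+$-invariant.
\end{lemm}
\emph{Proof} --- We look for $(\tau,g)$ which puts $(E,\Omega)$ in normal gauge, order by order in $\theta$. At order one the conditions on $E$ say that, along $\mathcal{M}$, $\tau$ maps the $\partial_\alpha$ to the odd vectors of the frame dual to $E$. At order $j\geq2$ the term $\tau_j$ of degree $j$ in $\tau$ contributes $j\,\tau_j^ME_M|_{\theta=0}$ to $\iota_\vartheta E$. At order $j\geq1$ the term $g_j$ of degree $j$ in $\log g$ contributes $\pm jg_j$ to $\iota_\vartheta\Omega$ and nothing to $\iota_\vartheta E$. So $\tau_j$ and $g_j$ are uniquely determined and local, and the process stops at $j=32$.

The operator $\mathcal{L}_\vartheta$ counts the factors $\theta$ and $d\theta$, so it is invertible on forms with zero pull-back to $\mathcal{M}$. Hence $\beta=\mathcal{L}_\vartheta^{-1}\iota_\vartheta C$ is the only such form with $\iota_\vartheta\beta=0$ and $\iota_\vartheta(C-d\beta)=0$. Lastly, if an element of $\mathcal{G}_+$ maps a point of $\mathcal{Y}$ into $\mathcal{Y}$, then $(\tau,g)$ is trivial and $\mathcal{L}_\vartheta d\beta=0$, so that $d\beta=0$.\hfill$\square$\\

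The normal gauge conditions are affine equations on $\Phi_+$. We write $y=(\phi,\chi)$, where $\chi$ are linear coordinates on their solution set, and $\varphi:=(\phi,\sigma)$. Then $(\varphi,\chi)$ are coordinates on $\mathcal{X}$, and local functions are polynomial in $\chi$. The algebra $\G_+$ fixes $\phi$ and $\chi$ and gives $\sigma$ an arbitrary variation. This variation determines the parameter up to a closed 2-form.

\section{From components to superspace}
We now express the variables $u$ as local functions of $\Psi$, in such a way that $Q$ becomes $s$.

\subsection{Horizontality}
Set $\bfe:=(e^a,\psi+\epsilon)$, $\bfomega:=\omega+\lambda$ and $\Delta:=s+d-\mathcal{L}_\xi+\iota_K$. Let $\mathfrak{b}$ be the ideal of $\mathcal{A}[dx]$ generated by the $dx^\mu$ and the undifferentiated $\epsilon^\alpha$. It is stable under $\Delta$, because $\Delta dx^\mu=d\xi^\mu+K^\mu$ and $\Delta\epsilon=d\epsilon-\lambda\epsilon-K^\mu\psi_\mu$. From (\ref{s1}), (F1) and Lemma \ref{lemma-bv} we get
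\begin{equation}\label{horizontal}
 \bfe\in\mathfrak{b},\qquad \Delta\bfe+\bfomega\bfe\in\mathfrak{b}^2,\qquad \Delta\bfomega+\bfomega^2\in\mathfrak{b}^2,\qquad \Delta\bfA\in\mathfrak{b}^4 .
\end{equation}
Indeed all terms containing $\xi$, $\lambda$ or $d\epsilon$ cancel in the second and third expressions, and $\bfG$ is quartic in $(dx,\epsilon)$.

\subsection{Adding the odd coordinates}
We work in $\widetilde{\mathcal{A}}:=\mathcal{A}[dx,\theta,d\theta]$, with $d=dZ^M\partial_M$. Let $\nabla$ be the Levi-Civita connection of $e$. We take the symmetrized derivatives $\nabla_{(\mu_1}\cdots\nabla_{\mu_m)}\epsilon$ as generators in place of the partial derivatives of $\epsilon$. Let $\kappa$ be the odd derivation which sends $\epsilon^\alpha$ to $\theta^\alpha$ and kills all other generators, and set
\[
 N:=[s+d,\kappa].
\]
This even derivation commutes with $s+d$ and kills $\theta$ and $dZ$. Modulo $\theta$ it is equal to $d\theta^\alpha\partial/\partial\epsilon^\alpha$. As the ideal $(\theta)$ is nilpotent, $N$ is locally nilpotent, so $e^N$ is an automorphism. By (\ref{conj}) the homomorphism $\Gamma:=e^Ne^{\iota_\xi}$ from $\mathcal{A}[dx]$ to $\widetilde{\mathcal{A}}$ satisfies
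\[
 \Gamma\Delta=(s+d)\Gamma,\qquad \Gamma dx\equiv dx+\xi,\quad \Gamma\epsilon\equiv d\theta+\epsilon\pmod\theta .
\]

Let $\mathcal{I}$ be the ideal generated by $\Gamma\mathfrak{b}$. The endomorphism of the $\mathcal{A}[\theta]$-algebra $\widetilde{\mathcal{A}}$ which sends $(dx,d\theta)$ to $(\Gamma dx,\Gamma\epsilon)$ is invertible modulo $\theta$, hence invertible. Thus $\widetilde{\mathcal{A}}=\mathcal{A}[\theta]\oplus\mathcal{I}$. So there are unique $\Xi^M\in\mathcal{A}[\theta]$ with $dZ^M+\Xi^M\in\mathcal{I}$, and these elements generate $\mathcal{I}$. Modulo $\theta$ we have $\Xi\equiv(\xi,\epsilon)$. Since $\mathcal{I}$ is stable under $s+d$, reducing $(s+d)(dZ^M+\Xi^M)$ modulo $\mathcal{I}$ gives
\[
 s\Xi^M=\Xi^N\partial_N\Xi^M .
\]
Set $\Gamma':=e^{-\iota_\Xi}\Gamma$. It maps $\mathfrak{b}$ into the ideal $(dZ)$ and, by (\ref{conj}) again,
\[
 \Gamma'\Delta=(s+d-\mathcal{L}_\Xi)\Gamma' .
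\]
We define the remaining superfields by expanding in the form degree:
\[
 \Gamma'\bfe=E+O(dZ^2),\qquad \Gamma'\bfomega=\Lambda+\Omega+O(dZ^2),\qquad \Gamma'\bfA=\bfC+O(dZ^4).
\]
Apply $\Gamma'$ to the last three relations in (\ref{horizontal}) and keep the form degrees at most $1$, $1$ and $3$ respectively. We obtain exactly the remaining equations (\ref{Q}), with $s$ in place of $Q$. Modulo $\theta$, the effect of $\Gamma'$ on $\bfe$, $\bfomega$ and $\bfA$ is to replace $\epsilon$ by $d\theta$.

\subsection{Covariance}
Set $I_v:=i_v-\iota_{\hat v}$. We have $[I_v,\kappa]=0$ and $[s+d,I_v]=L_v-\mathcal{L}_{\hat v}$. The latter derivation multiplies both $\epsilon$ and $\theta$ by $-\ell$, transforms the covariant derivatives of $\epsilon$ of each order among themselves, and produces no $\epsilon$ from the other generators. So it commutes with $\kappa$, and therefore $[I_v,N]=0$.

Since $I_v(dx+\xi)=0$, it follows that $I_v\Gamma=\Gamma i_v$. Hence $I_v$ preserves $\mathcal{I}$, and $I_v(dZ+\Xi)=i_v\Xi-\hat v$ lies in $\mathcal{A}[\theta]\cap\mathcal{I}=0$. This gives in turn $I_ve^{\iota_\Xi}=e^{\iota_\Xi}i_v$, and so $i_v\Gamma'=\Gamma'i_v$. The same argument applies to $i_0$, with $\hat v=0$. All our operations preserve the dimension and the sum of ghost number and form degree. We have proved:

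\begin{prop}\label{prop-f}
There are local functions $f^I(\Psi)$, with the dimension and the ghost number of $u^I$, such that:
\begin{enumerate}
 \item[(i)] the substitution $u=f(\Psi)$ intertwines $Q$ with $s$, and it commutes with $i_v$, $L_v$ and $i_0$;
 \item[(ii)] at $\theta=0$ it gives $E=(e,\psi+d\theta)$, $\Omega=\omega$, $\bfC=\bfA$, $\Xi=(\xi,\epsilon)$ and $\Lambda=\lambda$.
\end{enumerate}
\end{prop}

\section{The Hamilton--Jacobi equation}

\subsection{What is needed and how we obtain it}
Let $p=(p_\phi,p_\sigma)$ and $r$ be momenta conjugate to $\varphi$ and $\chi$. The action of $\G$ on $T^*\mathcal{X}$ is generated by the functionals
\[
 \mathfrak{m}_\zeta(\varphi,\chi,p,r):=\int(p\,\delta_\zeta\varphi+r\,\delta_\zeta\chi),
\]
whose Poisson brackets represent $\G$. We look for a formal power series $W[\phi,r]=S[\phi]+O(r)$, with local coefficients, such that
\begin{equation}\label{HJ}
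 \mathfrak{m}_\zeta\Big(\varphi,\vd{W}{r},-\vd{W}{\varphi},r\Big)=0\qquad\hbox{for all }\zeta\in\G .
\end{equation}
We first couple the master action to sources for the superfields. We then remove the ghosts and obtain $W$ as a critical value.

Until Paragraph \ref{conclusion} we allow infinite sums of local functions of one dimension, provided that they are finite in each degree with respect to the fields other than $e$.

\subsection{The master equation with sources}
Let $J_I$ be a source for $u^I$, with the same parity and the opposite ghost number. It is inert under $Q$ and under the antibracket. Set $\Theta(u,J):=\int Q(J_Iu^I)$ and, for an even functional $F(\Psi,J)$,
\[
 \mathcal{E}(F):=\tfrac12(F,F)-\Theta\Big(\vd{F}{J},J\Big).
\]
We want to solve $\mathcal{E}(F)=0$ with
\begin{equation}\label{ansatz}
 F=\mathbb{S}+\int J_If^I+F_2+F_3+\cdots,
\end{equation}
where $F_k$ has degree $k$ in $J$ and ghost number zero. In degree $0$ and $1$ the equation holds by Lemma \ref{lemma-bv} and Proposition \ref{prop-f}.

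The linearization of $\mathcal{E}$ at $F$ is given by an odd derivation $D_F$. We have $D_F=D+\cdots$, where the dots raise the degree in $J$. The derivation $D$ acts as $s$ on $\Psi$, and on $J$ by minus the adjoint of the linearization $Q'$ of $Q$ at $u=f(\Psi)$. By Proposition \ref{prop-f}, $D^2=0$.

The action of $\mathfrak{k}$ on $u$ is affine: $L_vu=l_vu+b_v$, where the constant $b_v$ comes from $\Omega$. We let $L_v$ act on $J$ by minus the adjoint of $l_v$, and we set $i_vJ=i_0J=0$. Then $D$ satisfies (\ref{cartan}). We call a functional of $(\Psi,J)$ \emph{covariant} if it has dimension 2 and is killed by $i_0$ and by all $i_v$ and $L_v$.

\begin{lemm}\label{lemma-bianchi}
We have $D_F\,\mathcal{E}(F)=0$ for every $F$. If the $F_k$ in (\ref{ansatz}) are covariant, so is $\mathcal{E}(F)$.
\end{lemm}
\emph{Proof} --- The first part follows \cite{Vor}. Introduce momenta $P$ for $\Psi$ and regard $u$ as the momentum of $J$. Let $\mathbb{H}_0(P)$ be the quadratic functional with constant coefficients such that $\mathbb{H}_0(\delta F/\delta\Psi)=\frac12(F,F)$, and let $\mathbb{H}:=\mathbb{H}_0-\Theta$. Since $\Theta$ generates the cotangent lift of $Q$, we have $\{\mathbb{H},\mathbb{H}\}=0$. Shifting the momenta $(P,u)$ by the variational derivatives of $F$ is a canonical transformation. It turns $\mathbb{H}$ into $\mathcal{E}(F)+\mathbb{H}_1+\cdots$, where $\mathbb{H}_1$ is linear in the momenta and generates $D_F$. At zero momenta the relation $\{\mathbb{H},\mathbb{H}\}=0$ then reads $\{\mathbb{H}_1,\mathcal{E}(F)\}=0$.

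For the second part, split $L_v=L_v^\Psi+L_v^J$ according to the variables. By Proposition \ref{prop-f}, $L_vF=\int Jb_v$. So $\delta F/\delta J$ transforms like $u$, and both terms of $\mathcal{E}(F)$ are killed by $L_v$. Next $i_v(F-\mathbb{S})=i_v\int Ju$ does not depend on $\Psi$. With (\ref{cartan}) this gives
\[
 i_v\tfrac12(F,F)=L_v^\Psi F,\qquad
 i_v\Theta\Big(\vd{F}{J},J\Big)=\int J\Big(l_v\vd{F}{J}+b_v\Big)=-L_v^JF+L_vF,
\]
so that $i_v\mathcal{E}(F)=0$. For $i_0$ the same computation gives zero for both terms, since $[s,i_0]=[Q,i_0]=0$.\hfill$\square$

\subsection{The vanishing of the obstructions}
The next lemma is the place where we use that the superfields are unconstrained.

\begin{lemm}\label{lemma-vanish}
Let $G$ be a covariant functional of ghost number one and of degree $k\geq1$ in $J$. If $DG=0$, then $G=DG'$ for a covariant functional $G'$ of ghost number zero and of degree $k$.
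\end{lemm}
\emph{Proof} --- \emph{Step 1: removing the integral.} Let $\hat J$ be a second copy of $J$, on which $D$ and $L_v$ act as on $J$. Let $\mathcal{V}$ be the space of families $V=(V^I)$ of local functions of $(\Psi,J)$, of degree $k-1$ in $J$, such that $\int\hat J_IV^I$ is covariant. Define a differential $\mathbb{D}$ on $\mathcal{V}$ by
\[
 D\int\hat J_IV^I=\int\hat J_I(\mathbb{D}V)^I .
\]
As $DJ$ is linear in $J$, the derivation $J\mapsto\hat J$ commutes with $D$. Hence $V:=\delta G/\delta J$ is a cocycle in $\mathcal{V}$. If $V=\mathbb{D}V'$, then $G':=\frac1k\int J_IV'^I$ solves the problem, by Euler's identity. Each $V^I$ has ghost number $1+\mathrm{gh}(u^I)\geq1$.

We assemble the $V^I$ into superfields, in the same way as the $u^I$. They are of eight types, which we order as
\[
 \Xi,\quad\Lambda,\quad E,\quad\Omega,\quad C_0,\quad C_1,\quad C_2,\quad C .
\]
With the usual sign rule, $\mathbb{D}V=DV-Q'V$. By (\ref{Q}) the component of $\mathbb{D}V$ of the $j$-th type is
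\begin{equation}\label{DD}
 DV_j-\Xi^M\partial_MV_j-\mathsf{N}_jV_j+\sum_{i<j}\mathsf{P}_{ji}V_i ,
\end{equation}
where $\mathsf{N}_j$ is a matrix with entries of ghost number one and the $\mathsf{P}_{ji}$ are differential operators of order at most one on $\R^{11|32}$.

\emph{Step 2: covariant variables.} We use $e$ and $\nabla$ to convert all indices into Lorentz indices; in particular we replace $d\theta$ by $\nabla\theta$. Then $\mathcal{V}$ consists of natural tensors which depend neither on $c$ nor on the undifferentiated $B_0$. Such tensors are described by evaluating them in normal coordinates and in a radially parallel frame \cite{ABP}. Namely, let $\mathcal{T}$ be the graded vector space spanned by
\begin{itemize}
 \item the $\theta^\alpha$;
 \item the Taylor coefficients of order at least two of the metric in normal coordinates;
 \item the symmetrized covariant derivatives, of all orders $m\geq0$, of $\psi$, $A$, $\epsilon$, the $B_j$, the antifields and $J$, with $B_0$ itself omitted.
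\end{itemize}
Then $V_j$ is an arbitrary Lorentz invariant element of $\widehat{\mathrm{Sym}}(\mathcal{T})\otimes U_j$ of the prescribed dimension and degree in $J$. Here $U_j$ is the finite dimensional module which carries the indices of the $j$-th type, and the completion is with respect to the polynomial degree. At fixed dimension this agrees with the infinite sums that we allowed.

\emph{Step 3: the leading term.} We give a monomial of degree $n$ in $V_j$ the weight $n+2j$. Since $\mathbb{D}V$ does not depend on $c$, we may compute (\ref{DD}) at $c=0$. The operators $\mathsf{P}_{ji}$ lower the degree by at most one, so they raise the weight. Every term of $\mathsf{N}_j$ and of $\Xi^\mu$ contains a ghost, and every term of $\Xi^\alpha-\epsilon^\alpha$ contains a ghost and a factor $\theta$. So these terms also raise the weight. Finally $D=D_0+\cdots$, where $D_0$ is linear on $\mathcal{T}$ and the dots raise the degree. There is no constant term: $s\Psi^*$ has positive dimension, $DJ$ is linear in $J$, and $D$ of any other generator contains a ghost. Hence $\mathbb{D}$ does not lower the weight, and its weight preserving part is
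\[
 \mathbb{D}_0=D_0-\epsilon^\alpha\frac{\partial}{\partial\theta^\alpha}.
\]

\emph{Step 4: its cohomology.} The operator $\mathbb{D}_0$ is the derivation which extends a linear differential on $\mathcal{T}$. On the generators of nonnegative ghost number its only nonzero values are given by
\[
 \theta\mapsto-\epsilon,\qquad \psi\mapsto-d\epsilon,\qquad A\mapsto-dB_2,\qquad B_2\mapsto-dB_1,\qquad B_1\mapsto-dB_0
\]
and by the derivatives of the last four rules, taken as in flat space. Every derivative of $\epsilon$ of positive order is exact because of $\psi$, and $\epsilon$ itself is exact because of $\theta$. The part spanned by $A$ and the $B_j$ is dual to the formal de Rham complex. By the Poincar\'e lemma its only class of positive ghost number would be $B_0$, which has been omitted. So $H(\mathcal{T})$ lies in ghost numbers $\leq0$, and the same holds for $H(\mathrm{Sym}\,\mathcal{T})=\mathrm{Sym}\,H(\mathcal{T})$. The Lorentz algebra is semisimple, so taking invariants commutes with taking cohomology.

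It follows that the term of lowest weight in $V$ is $\mathbb{D}_0$-exact. Subtracting the corresponding $\mathbb{D}$-exact term raises the lowest weight. Iterating gives a series $V'$ with $V=\mathbb{D}V'$.\hfill$\square$

\begin{coro}\label{coro-F}
The equation $\mathcal{E}(F)=0$ has a solution (\ref{ansatz}) with covariant $F_k$.
\end{coro}
\emph{Proof} --- Suppose that $F_2,\dots,F_{k-1}$ have been chosen so that $\mathcal{E}$ starts with a term $\mathcal{E}_k$ of degree $k\geq2$. By Lemma \ref{lemma-bianchi}, $\mathcal{E}_k$ is covariant and $D\mathcal{E}_k=0$. Adding $F_k$ changes $\mathcal{E}$ by $DF_k$ and by terms of higher degree. Lemma \ref{lemma-vanish} provides $F_k$ with $DF_k=-\mathcal{E}_k$.\hfill$\square$

\subsection{Removing the ghosts}
From now on $J=(J_0,J_+)$ denotes the sources of $\Phi=(\phi,\Phi_+)$ only, and we write $\phi'$ for the supergravity fields on which $F$ depends. We set all variables of negative ghost number to zero. Then $F$ becomes a functional $F^0(\phi',J)$. The derivative of $F$ with respect to the sources of $(\Xi,\Lambda,C_2)$ becomes linear in the ghosts $(\xi,\epsilon,\lambda,B_2)$. On replacing these ghosts by parameters $\zeta_0$, it defines an element $\eta(\zeta_0)\in\G$ which depends on $(\phi',J)$. In $(F,F)$ the derivatives with respect to ghosts drop out, since they have negative ghost number. So $\mathcal{E}(F)=0$ gives
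\begin{equation}\label{ward}
 \int J\,\delta_{\eta(\zeta_0)}\Phi\;\Big|_{\Phi=\delta F^0/\delta J}=\int\vd{F^0}{\phi'}\,Y
\end{equation}
for some local functions $Y$.

The components of $J_0$ have dimension at least $\frac32$, and those of $\phi'$ have nonnegative dimension. With Proposition \ref{prop-f}(ii) this has the following consequences.
\begin{enumerate}
 \item[(a)] In each degree in $J_+$, the expressions $F^0$, $\eta$ and $Y$ are polynomial in all variables, except possibly the undifferentiated 3-form.
 \item[(b)] $F^0=S[\phi']+\int J_0\phi'+R$, where every term of $R$ contains $J_+$. Indeed two factors $J_0$ already have dimension at least $3$.
 \item[(c)] The lowest components of $\eta(\zeta_0)$ are equal to $\zeta_0$ modulo $J_+$. Indeed they have dimension at most $0$, while $J_0\zeta_0$ has dimension at least $\frac12$.
 \item[(d)] At $J_+=0$ the components of $\delta F^0/\delta J$ of dimension less than $\frac32$ are those of $f(\phi')$, where $f(\phi')$ is $f$ at zero antifields.
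\end{enumerate}

Consider the functional
\[
 S[\phi']+\int J_0(\phi'-\phi)+R(\phi',J)-\int J_+\Phi_++\int r\,\chi(\phi,\Phi_+),
\]
where $\chi(\Phi)$ is the coordinate given by Lemma \ref{lemma-wz}. For fixed $(\phi,r)$ its critical points are the solutions of
\begin{equation}\label{critical}
\begin{aligned}
 J_+&=\vd{}{\Phi_+}\int r\,\chi(\phi,\Phi_+),&\qquad \phi'&=\phi-\vd{R}{J_0},\\
 J_0&=-S'(\phi')-\vd{R}{\phi'},&\qquad \Phi_+&=\vd{R}{J_+}.
\end{aligned}
\end{equation}
At $r=0$ we find $J_+=0$, $\phi'=\phi$, $J_0=-S'(\phi)$ and a value $\Phi^0(\phi)$ of $\Phi$. By (d), $\Phi^0$ belongs to $\mathcal{X}$. If the unknowns are known up to order $m$ in $r$, the four equations give successively $J_+$, $\phi'$, $J_0$ and $\Phi_+$ up to order $m+1$, by (a) and (b). So (\ref{critical}) has a unique solution as a power series in $r$. We define $W[\phi,r]$ to be the critical value. Then $W=S+O(r)$ and
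\[
 \vd{W}{r}=\chi(\Phi),\qquad \vd{W}{\phi}=-J_0+\vd{}{\phi}\int r\,\chi(\phi,\Phi_+).
\]
Together with the first equation of (\ref{critical}) this shows that, at the critical point and for all $\zeta\in\G$,
\begin{equation}\label{moment}
 \int J\,\delta_\zeta\Phi=\int\Big(-\vd{W}{\phi}\,\delta_\zeta\phi+r\,\delta_\zeta\chi\Big).
\end{equation}

The right hand side of (\ref{moment}) vanishes for $\zeta\in\G_+$. The last three equations of (\ref{critical}) say that $\Phi=\delta F^0/\delta J$ and $\delta F^0/\delta\phi'=0$. So by (\ref{ward}) the left hand side vanishes for $\zeta=\eta(\zeta_0)$. By (c) the operator $\zeta_0\mapsto\eta(\zeta_0)_0$ is the identity modulo $r$, hence it is invertible. Every $\zeta$ is therefore a sum of parameters of these two kinds, and (\ref{moment}) vanishes for all $\zeta$.

This proves (\ref{HJ}) for one value of $\sigma$, that of the critical point. For $\bfg\in\mathcal{G}_+$, the variation $\delta_\zeta y$ at $\bfg\cdot\Phi$ is the variation of $y$ at $\Phi$ with parameter $\mathrm{Ad}_{\bfg}^{-1}\zeta$, because $y$ is $\mathcal{G}_+$-invariant. Hence (\ref{HJ}) holds for all $\sigma$.

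\subsection{Conclusion}\label{conclusion}
Take $\sigma=1$ in (\ref{HJ}) and let $\zeta$ be a 2-form $\beta$ on $\mathcal{M}$. It shifts $A$ by $\pm d\beta$ and fixes $\chi$. So $W$ is invariant under these shifts, and $\delta W/\delta r$ does not depend on the undifferentiated $A$. By (a) and Euler's identity, the term of each degree in $r$ of $W$ is thus a local functional in the ordinary, finite sense.

Set $W_1:=W-S$. The Hamiltonian flow of $W_1$ at time one is the canonical transformation
\[
 \mathcal{U}(\varphi,\chi,p,r)=\Big(\varphi,\ \chi+\vd{W_1}{r},\ p-\vd{W_1}{\varphi},\ r\Big).
\]
It preserves the locus $p=r=0$, on which $\mathfrak{m}_\zeta$ vanishes. It maps the locus $p=-S'$, $\chi=0$ to the one which appears in (\ref{HJ}). Here $S'$ is extended by zero in the $\sigma$ directions. We thus obtain:

\begin{prop}\label{prop-h}
The functionals $h_\zeta:=\mathfrak{m}_\zeta\circ\mathcal{U}$ are formal power series in $r$ with local coefficients, and their Poisson brackets represent $\G$. They vanish on the two submanifolds
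\[
 \mathcal{N}_0:=\{p=0,\ r=0\}\qquad\hbox{and}\qquad \mathcal{N}_\infty:=\{p+S'(\varphi)=0,\ \chi=0\}.
\]
\end{prop}

\section{The action and its classical solutions}\label{sec-action}
Let $z$ be the affine coordinate on the Riemann sphere and set
\[
 w:=1/z,\qquad \dbar:=\partial/\partial\bar z,\qquad \mathsf{a}:=(1+|z|^2)^{-2},
\]
so that $\frac1\pi\int\mathsf{a}\,d^2z=1$. Our fields $\varphi,\varpi,\chi,\rho$ carry the same indices as $\varphi,p,\chi,r$. They are smooth complex functions of $(x,z)$ such that
\[
 \varphi,\qquad \varpi_\infty:=z^2\varpi,\qquad \chi_\infty:=z\chi,\qquad \rho_\infty:=z\rho
\]
are smooth at $w=0$. The coframe $e$ and the diffeomorphism in $\sigma$ are invertible at each point of the sphere. We impose the reality condition that the value of each field at $\bar z$ be the conjugate of its value at $z$. It is preserved by $\dbar$ and by multiplication by $z$ and $\bar z$, hence by all the formulas below. The action (\ref{action}) is
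\[
 \mathcal{S}=\frac1\pi\int_\C\mathscr{L}\,d^2z,\qquad \mathscr{L}:=\int(\varpi\,\dbar\varphi+\rho\,\dbar\chi)+\mathsf{a}\,S[\phi].
\]
It is real, and its integrand is a smooth 2-form on the sphere. We write $\varphi=\langle\varphi\rangle+\varphi_\perp$, where $\langle\cdot\rangle$ is the mean value for the measure $\frac1\pi\mathsf{a}\,d^2z$.

\begin{prop}\label{prop-aux}
The fields $\varphi_\perp,\varpi,\chi,\rho$ are auxiliary: for every $\langle\varphi\rangle$ their own Euler--Lagrange equations have the unique solution
\begin{equation}\label{auxshell}
 \varphi_\perp=\varpi=\chi=\rho=0,
\end{equation}
and there $\mathcal{S}=S[\langle\phi\rangle]$. In particular the critical points of $\mathcal{S}$ are the solutions of the CJS equations, together with an arbitrary field $\sigma(x)$.
\end{prop}
\emph{Proof} --- Varying $\rho$, $\chi$ and $\varpi$ gives $\dbar\chi=\dbar\rho=\dbar\varphi=0$. By Liouville's theorem $\chi=\rho=0$ and $\varphi$ is constant on each sphere. Varying $\varphi_\perp$ gives
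\[
 \dbar\varpi=\mathsf{a}\,(S'(\varphi)-b)
\]
for some $b$ which does not depend on $z$. As in \cite{Hel}, we integrate over the fiber. Since $\varpi\,dz$ is a smooth 1-form on the sphere, the left hand side integrates to zero. Since $S'(\varphi)-b$ is constant on the sphere, it must vanish. So $\varpi$ is holomorphic, and hence zero.\hfill$\square$\\

This solution is also nondegenerate. Indeed $\dbar$ is bijective on $\mathcal{O}(-1)$, from functions of zero mean to $(0,1)$-forms, and from $(1,0)$-forms to 2-forms of zero integral. The linearized auxiliary equations are triangular with these operators on the diagonal, so they are inverted by an operator which is differential in $x$.

\section{Off-shell gauge symmetries}

\subsection{The generators}
Set $t:=|z|^2/(1+|z|^2)$, so that $\dbar t=z\mathsf{a}$. For $z\neq0,\infty$ and $\zeta\in\G$ we define
\begin{equation}\label{H}
 H_\zeta:=\frac1z\,h_\zeta(\varphi,\chi,p,r),\qquad\hbox{where}\quad p=z\varpi-t\,S'(\varphi),\quad r=z\rho .
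\end{equation}
The parameter $\zeta$ does not depend on $z$. At each point of the sphere, our gauge transformation is the Hamiltonian vector field of $H_\zeta$:
\begin{equation}\label{transf}
 \hat\delta_\zeta\varphi=\vd{H_\zeta}{\varpi},\quad \hat\delta_\zeta\varpi=-\vd{H_\zeta}{\varphi},\quad \hat\delta_\zeta\chi=\vd{H_\zeta}{\rho},\quad \hat\delta_\zeta\rho=-\vd{H_\zeta}{\chi}.
\end{equation}
Note that $\hat\delta_\zeta\varphi=\delta h_\zeta/\delta p$ and $\hat\delta_\zeta\chi=\delta h_\zeta/\delta r$. We set $\chi^0(\phi):=\delta W/\delta r|_{r=0}=\chi(\Phi^0(\phi))$.

\begin{theo}\label{main}
The transformations (\ref{transf}) extend smoothly to the whole sphere. They are formal power series in $\rho$ whose coefficients are local in $x$, and they have the following properties.
\begin{enumerate}
 \item[(i)] $[\hat\delta_{\zeta_1},\hat\delta_{\zeta_2}]=\hat\delta_{[\zeta_1,\zeta_2]}$ on all fields, without using any field equation. Closed 2-forms act trivially.
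 \item[(ii)] $\hat\delta_\zeta\mathcal{S}=0$.
 \item[(iii)] On the locus (\ref{auxshell}), $\hat\delta_\zeta\phi$ is the CJS gauge transformation with parameters $(\mathrm{Ad}_{\bfg}^{-1}\zeta)_0$, where $\bfg\in\mathcal{G}_+$ is a local function of $\varphi$. Moreover $\G_+$ gives $\sigma$ an arbitrary variation. So all the CJS gauge transformations are obtained, and $\sigma$ is pure gauge.
 \item[(iv)] The value of $(\varphi,\chi+\chi^0(\phi))$ at $z=0$ transforms as a point of $\mathcal{X}$, that is, as an unconstrained superspace geometry.
\end{enumerate}
\end{theo}
\emph{Proof} --- We begin with the two poles. Since $h_\zeta$ vanishes on $\mathcal{N}_0$, it has a density in which every term contains $p$ or $r$, possibly differentiated. Now
\[
 p=z\Big(\varpi-\frac{\bar z}{1+|z|^2}\,S'\Big),\qquad r=z\rho,
\]
so $H_\zeta$ is smooth at $z=0$. Since $h_\zeta$ vanishes on $\mathcal{N}_\infty$, it also has a density in which every term contains $p+S'$ or $\chi$. Now
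\[
 p+S'=w\Big(\varpi_\infty+\frac{\bar w}{1+|w|^2}\,S'\Big),\qquad \chi=w\chi_\infty,\qquad r=\rho_\infty,
\]
so $z^2H_\zeta=h_\zeta/w$ is a functional of $(\varphi,\varpi_\infty,\chi_\infty,\rho_\infty)$ which is smooth at $w=0$. In these variables (\ref{transf}) is the Hamiltonian vector field of $z^2H_\zeta$. This proves the first assertion.

(i) For fixed $z\neq0,\infty$, the substitution in (\ref{H}) is a rescaling of the momenta by $z$, followed by a canonical shift. It therefore multiplies Poisson brackets by $z$, and
\[
 \{H_{\zeta_1},H_{\zeta_2}\}=\frac1z\{h_{\zeta_1},h_{\zeta_2}\}.
\]
The commutation relation follows from Proposition \ref{prop-h}, and it extends to the poles by continuity. If $\zeta$ is a closed 2-form, then $\mathfrak{m}_\zeta=0$ and so $H_\zeta=0$.

(ii) The functional $H_\zeta$ depends explicitly on $\bar z$ only through $t$. As $\dbar t=z\mathsf{a}$, this dependence contributes $-\mathsf{a}\int S'\,\delta h_\zeta/\delta p=-\mathsf{a}\,\hat\delta_\zeta S$ to $\dbar H_\zeta$. So, for arbitrary fields,
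\[
 \dbar H_\zeta=\int\big(\dbar\varpi\,\hat\delta_\zeta\varphi-\hat\delta_\zeta\varpi\,\dbar\varphi+\dbar\rho\,\hat\delta_\zeta\chi-\hat\delta_\zeta\rho\,\dbar\chi\big)-\mathsf{a}\,\hat\delta_\zeta S .
\]
This is the same as
\[
 \hat\delta_\zeta\mathscr{L}=\dbar\Big(\int(\varpi\,\hat\delta_\zeta\varphi+\rho\,\hat\delta_\zeta\chi)-H_\zeta\Big).
\]
By the first part of the proof, the product of $dz$ with the expression in the large parentheses is a smooth 1-form on the sphere. Stokes' theorem gives $\hat\delta_\zeta\mathcal{S}=0$.

(iii) By the definition of $h_\zeta$, on the locus (\ref{auxshell}) the variation $\hat\delta_\zeta\varphi$ is the superspace variation $\delta_\zeta\varphi$ at the point $(\phi,\sigma,\chi^0(\phi))$ of $\mathcal{X}$. This gives the statement on $\sigma$. By Lemma \ref{lemma-wz} that point is $\bfg\cdot\Phi^0(\phi)$, for some $\bfg\in\mathcal{G}_+$ which is a local function of $\varphi$. It remains to show that, at $\Phi^0(\phi)$, the variation $\delta_\zeta\phi$ is the CJS transformation with parameters $\zeta_0$.

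As $\G_+$ fixes $\phi$, this variation depends only on $\zeta_0$. The parameters $\xi$, $\lambda$ and $B_2$ act on $\phi$ in the usual way. The term containing $\epsilon$ is linear in $\Phi$ and has dimension at most $\frac12$, so it involves only components of $\Phi$ of dimension at most $1$. By (d) we may thus replace $\Phi^0(\phi)$ by $f(\phi)$. For $f(\phi)$, Proposition \ref{prop-f} at zero antifields says that $Q\phi=s_1\phi$, which is the claim.

(iv) At $z=0$ we have $p=r=0$. So $(\hat\delta_\zeta\varphi,\hat\delta_\zeta\chi)$ is the restriction to $\mathcal{N}_0$ of the Hamiltonian vector field of $h_\zeta$. The map $\mathcal{U}$ sends it to the restriction of the Hamiltonian vector field of $\mathfrak{m}_\zeta$, which is $\delta_\zeta$. On $\mathcal{N}_0$ this map is $\chi\mapsto\chi+\chi^0(\phi)$.\hfill$\square$

\subsection{Gauge fixing}
We can return to the usual set of gauge parameters. The group $\mathcal{G}_+$ acts only on $\sigma$ and on its momentum, and we use it to impose the Wess--Zumino gauge at one pole:
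\begin{equation}\label{gauge}
 \sigma|_{z=0}=1 .
\end{equation}
By Theorem \ref{main}(iv) and Lemma \ref{lemma-wz}, each $\zeta_0$ extends to a parameter $\zeta$ which preserves (\ref{gauge}). This extension is a local function of $\zeta_0$ and of the fields at $z=0$, and it is unique up to a closed 2-form. It does not depend on $z$, so it still defines a symmetry of $\mathcal{S}$. The commutator of two such transformations has the parameter
\[
 [\zeta_1,\zeta_2]+\hat\delta_{\zeta_1}\zeta_2-\hat\delta_{\zeta_2}\zeta_1 .
\]
It preserves (\ref{gauge}), so it is again of the same kind. Hence:

\begin{coro}\label{coro-wz}
In the gauge (\ref{gauge}) the action $\mathcal{S}$ is invariant under diffeomorphisms, local Lorentz transformations, 3-form gauge transformations and 32 local supersymmetries, with parameters which are arbitrary functions of $x$. These transformations close off shell, with field dependent structure functions.
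\end{coro}

\subsection{Lower dimensions}
None of our formulas contains $x$ explicitly. They can therefore be restricted to fields and parameters which do not depend on some of the spatial coordinates, and all the identities remain true. Thus Proposition \ref{prop-aux}, Theorem \ref{main} and Corollary \ref{coro-wz} also hold for each torus reduction of the CJS theory. This includes type IIA supergravity, and $N=8$ supergravity in four dimensions in the form which it takes before its $p$-forms are dualized.

\end{document}
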